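\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{A Power Saving over the Moore Bound\\ for Hypergraphs of Girth Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Moore bound, an $r$-uniform hypergraph of girth six on $n\ge r^3$ vertices has $O(n^{3/2}/r^{5/2})$ hyperedges. Generalized hexagons attain this with $r$ as small as $n^{1/9}$. We prove that the bound is too large by a power of $n$ whenever $r=n^{\alpha}$ with $0<\alpha\le 1/21$, and that for small enough $\alpha$ the exponent $5/2$ can be replaced by any constant. This gives power savings for unbalanced bipartite graphs of girth twelve and for linear codes of distance six over large fields. For $r=3$ we prove a bound of $n^{3/2-c}$ when the shadow lies in a pseudorandom graph of degree about $\sqrt n$.
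\end{abstract}

\section{Introduction}

A hypergraph has \emph{girth at least six} if it has no Berge cycle of length $2$, $3$, $4$ or $5$. Ergemlidze and Methuku \cite{EM} studied these hypergraphs in connection with the problem of Bollob\'as and Gy\H ori \cite{BG} on triangles in $C_5$-free graphs. Cui, Gy\H ori, Zhang and Zhu \cite{CGZZ} recently solved that problem asymptotically, but for hypergraphs of girth six even the exponent is unknown.

It is shown in \cite{EM} that for fixed $r$, an $r$-uniform hypergraph $H$ of girth at least six on $n$ vertices has at most $(1+o(1))n^{3/2}/(r^{3/2}(r-1))$ hyperedges. This is an instance of the Moore bound (see Hoory \cite{Hoory}), which gives
\begin{equation}\label{eq:moore}
\abs{E(H)}=O\!\left(\frac{n^{3/2}}{r^{5/2}}\right)
\end{equation}
uniformly for $r\le n^{1/3}$. The known generalized hexagons show that \eqref{eq:moore} is sharp when $r$ is about $n^{3/11}$, $n^{1/5}$ or $n^{1/9}$. By an inequality of Haemers and Roos \cite{HR}, there is no generalized hexagon with $3\le r=o(n^{1/9})$. However, that inequality concerns only exactly extremal structures.

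For fixed $r\ge3$, Conlon, Fox, Sudakov and Zhao \cite{CFSZ} improved \eqref{eq:moore} to $o(n^{3/2})$ using sparse regularity; see \cite{Zhang} for a related counting result. Parvatov \cite{Par} constructed examples with $n^{11/8-o(1)}$ hyperedges, and it is conjectured \cite[Conjecture 4.4]{Conlon} that $n^{3/2-o(1)}$ is possible for $r=3$. We know of no earlier result that improves \eqref{eq:moore} by a power of $n$ for any $r$. Our first theorem does so for every $r=n^\alpha$ with $0<\alpha\le1/21$.

\begin{thm}\label{thm:one}
There are absolute constants $c,C>0$ such that every $r$-uniform hypergraph $H$ of girth at least six on $n$ vertices, where $3\le r\le n^{1/21}$, satisfies
$$\abs{E(H)}\le C\,\frac{n^{3/2}}{r^{5/2+c}}.$$
\end{thm}

Our second theorem shows that no fixed power of $r$ is the right one.

\begin{thm}\label{thm:two}
There are absolute constants $r_0,C$ with the following property. Let $A\ge2$ be an integer and let $\alpha=A^{-CA}$. Every $r$-uniform hypergraph $H$ of girth at least six on $n$ vertices, where $r_0\le r\le n^{\alpha}$, satisfies
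$$\abs{E(H)}\le \frac{n^{3/2}}{r^{A}}.$$
\end{thm}

For bipartite graphs of girth at least twelve with parts of sizes $m$ and $n$, the Moore bound is $O((mn)^{3/5}+m+n)$. It is sharp for $m=n$ and for $m=n^{11/9}$. Theorem~\ref{thm:one} shows that its exponent is wrong in a whole interval of more unbalanced cases.

\begin{cor}\label{cor:bip}
For every $29/21\le\theta<3/2$ there is an $\varepsilon>0$ such that every bipartite graph of girth at least twelve with parts of sizes $n$ and $m=\lfloor n^\theta\rfloor$ has $O((mn)^{3/5-\varepsilon})$ edges.
\end{cor}

A linear code over $\mathbb F_q$ with redundancy $k$ and minimum distance at least six has length $O(q^{(k-3)/2})$, by the sphere-packing bound for the punctured code. Our proofs tolerate a few $4$-cycles, and so they improve this exponent too.

\begin{cor}\label{cor:code}
If $q\ge3$ and $k\ge21$, such a code has length at most $Cq^{(k-3)/2-c}$. If $A\ge 2$ is an integer, $q\ge r_0$ and $k\ge A^{CA}$, its length is at most $q^{k/2+1-A}$.
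\end{cor}

We do not settle the conjecture for $r=3$. However, we show that it cannot be proved by thinning out a pseudorandom graph of degree about $\sqrt n$, which is the usual source of lower bounds of the form $n^{3/2-o(1)}$. The \emph{shadow} of $H$ is the graph in which two vertices are adjacent if some hyperedge contains both. Let $J$ be the all-ones matrix.

\begin{thm}\label{thm:three}
There is an absolute constant $c>0$ such that the following holds for every $0<\delta\le1/2$ and all large $n$. Let $H$ be a $3$-uniform hypergraph of girth at least six on $n$ vertices. Suppose that the adjacency matrix of its shadow is entrywise at most $n^{-1/2+c\delta}J+R$, where $\abs{a^TRb}\le n^{3/2-\delta}$ for all $a,b\in[-1,1]^n$. Then $\abs{E(H)}\le n^{3/2-c\delta}$.
\end{thm}

The hypothesis holds, for any $\delta<1/4$, if the shadow is covered by a bounded number of polarity graphs or incidence graphs of projective planes of order $\Theta(\sqrt n)$. In particular, every subhypergraph of girth six of the girth five hypergraph of Lazebnik and Verstra\"ete \cite{LV} is smaller by a power of $n$.

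The main new tool is Claim~\ref{cl:star}. Stars with many leaves are very rare in the shadow, but the claim shows that functions of low rank cannot detect this. Its proof uses the Schur product theorem, which also underlies the Krein conditions for generalized polygons and was applied to truncated spectra in \cite{JMTZ}. For Theorem~\ref{thm:two} we combine it with the sifting method of Kelley and Meka \cite{KM} and of Kelley, Lovett and Meka \cite{KLM}. The way we form pentagons from a hyperedge in Theorems~\ref{thm:two} and~\ref{thm:three} is modelled on an argument of Gishboliner, Shapira and Wigderson \cite{GSW} for dense graphs.

\vspace{2mm}
\textbf{Structure of the paper:} Section~\ref{sec:tools} contains the common tools. Theorem~\ref{thm:one} is proved in Section~\ref{sec:one}, Theorem~\ref{thm:two} and the corollaries in Section~\ref{sec:two}, and Theorem~\ref{thm:three} in Section~\ref{sec:three}.

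\vspace{2mm}
\textbf{Notation:} The vertex set $V$ and its powers carry the uniform probability measure. Expectations, inner products and the norms $\norm{\cdot}_q$ refer to this measure. A \emph{kernel} $F\colon V^2\to\mathbb R$ acts by $Ff(x)=\E_yF(x,y)f(y)$. We write $F_x=F(x,\cdot)$ and $\tr F=\E_xF(x,x)$. Products $FG$ and powers $F^j$ are those of operators, while $F\circ G$ and $F^{\circ j}$ are entrywise. The relation $F\le G$ is entrywise, and $F\preceq G$ means that $G-F$ is positive semidefinite. The Schur product theorem says that $F,G\succeq0$ implies $F\circ G\succeq0$.

The norm $\norm F_{S_q}$ is the $\ell^q$-norm of the singular values, so $\norm F_{S_2}=\norm F_2$. These norms satisfy H\"older's inequality, and $\abs F\le G$ implies $\norm F_{S_4}\le\norm G_{S_4}$. Once a parameter $\kappa\ge1$ has been specified, $X\lesssim Y$ means $X\le C\kappa^CY$ for an absolute constant $C$.

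\section{Walks and stars in the shadow}\label{sec:tools}

Call a hypergraph \emph{admissible} if it has no Berge cycle of length $2$, $3$ or $5$, and any two distinct non-adjacent vertices have at most two common neighbors in the shadow. Every hypergraph of girth at least six is admissible. We prove Theorems~\ref{thm:one} and~\ref{thm:two} for all admissible hypergraphs. Note that in such a hypergraph, the common neighbors of two adjacent vertices all lie in the hyperedge containing the two.

\textbf{Balancing the degrees.} Let $H$ be admissible and $r$-uniform, with $n_0$ vertices and average degree $\bar t$. Both theorems are trivial if $\bar t<2$, so we assume that $t=\lfloor\bar t/2\rfloor\ge1$. Split each vertex into some vertices of degree $t$ and one of degree less than $t$, distributing its hyperedges among them. The set $X$ of new vertices of degree $t$ satisfies $n_0\le\abs X\le4n_0$. Hence the new number of vertices $n$ satisfies $n_0\le n\le5n_0$ and $\abs X\ge n/2$.

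Splitting preserves admissibility. Indeed, by linearity a Berge cycle of length at most five projects to a Berge cycle of the same length. Also, the $2$-paths between two non-adjacent vertices project to distinct $2$-paths between two non-adjacent vertices.

From now on $H$ denotes the split hypergraph. Put $d=(r-1)t$ and $K=n/d^2$. Then
\begin{equation}\label{eq:edges}
\abs{E(H)}\le\frac{nt}{r}=\frac{n^{3/2}}{r(r-1)\sqrt K},
\end{equation}
so we want a lower bound on $K$. In both proofs we will have $d\ge r^2$, and we assume this throughout the section.

Let $P(x,y)=n/d$ if $x$ and $y$ are adjacent, and $P(x,y)=0$ otherwise. As an operator, $P$ is the adjacency matrix of the shadow divided by $d$. Each row $P_x$ has mean at most $1$, with equality for $x\in X$. Adding the diagonal matrix of degrees in $H$ to the adjacency matrix gives a Gram matrix. Therefore all eigenvalues of $P$ lie in $[-1/(r-1),1]$.

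\begin{claim}\label{cl:walks}
We have $P^4\le4K$ and $\tr P^5\le25Kr/d$. Moreover, every kernel $F\ge0$ satisfies
\begin{equation}\label{eq:codeg}
\ip{P^2}{F}\le2K\,\E F+\frac rd\norm F_\infty.
\end{equation}
\end{claim}

\begin{proof}
The value $P^2(x,y)$ is $K$ times the number of common neighbors of $x$ and $y$. This number is at most $d$ if $x=y$, at most $r-2$ if they are adjacent, and at most $2$ otherwise. This gives \eqref{eq:codeg}. It also shows that at most $d^2+dr^2+2d^2\le4d^2$ closed $4$-walks start at any vertex. So the diagonal entries of $P^4$ are at most $4K$, and since $P^4\succeq0$, all its entries are.

In a closed $5$-walk, some two cyclically consecutive steps $uv,vw$ lie in the same hyperedge, since otherwise linearity makes the walk a Berge $5$-cycle. If $u=w$, removing these steps leaves one of at most $ndr$ closed $3$-walks, and there are at most $d$ choices for $v$. If $u\ne w$, skipping $v$ leaves one of at most $4nd^2$ closed $4$-walks, and there are at most $r$ choices for $v$. As $v$ has five possible positions, there are at most $25nd^2r$ closed $5$-walks.
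\end{proof}

Let $\Pi_\eta$ be the orthogonal projection onto the span of the eigenvectors of $P$ whose eigenvalues have absolute value at least $\eta$. Since $0\preceq P\Pi_\eta P\preceq\eta^{-2}P^4$ and $\tr P^4\le 4K$, we have
\begin{equation}\label{eq:trunc}
\norm{P\Pi_\eta P}_\infty\le4K\eta^{-2},\qquad \rank\Pi_\eta\le4K\eta^{-4}.
\end{equation}

In the next claim, $\ip{\psi}{L_w^{\otimes s}}$ is a weighted sum of $\psi$ over the stars with center $w$ and $s$ leaves.

\begin{claim}\label{cl:star}
Let $L$ be a kernel with $0\le L\le\Lambda P$, let $W\subseteq V$, and let $\Pi$ be the orthogonal projection onto a space $\mathcal V$ of functions on $V$. Let $h$ equal $L\Pi L^T$ on $W^2$ and zero elsewhere. Then for every integer $s\ge2$,
\begin{equation}\label{eq:moment}
\E h^{\circ s}\le\Lambda^2\Big(2K\norm h_{s-1}^{s-1}+\frac rd\norm h_\infty^{s-1}\Big).
\end{equation}
Moreover, if $\psi\colon V^s\to\mathbb R$ lies in $\mathcal V$ as a function of each variable separately, then
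\begin{equation}\label{eq:star}
\E_w1_W(w)\ip{\psi}{L_w^{\otimes s}}\le\norm\psi_2\,(\E h^{\circ s})^{1/2}.
\end{equation}
\end{claim}

\begin{proof}
The kernel $h^{\circ(s-1)}$ is positive semidefinite and vanishes outside $W^2$. As $L\Pi L^T\preceq LL^T$, we get
$$\E h^{\circ s}=\ip{L\Pi L^T}{h^{\circ(s-1)}}\le\ip{LL^T}{h^{\circ(s-1)}}\le\Lambda^2\ip{P^2}{\abs h^{\circ(s-1)}},$$
and \eqref{eq:moment} follows from \eqref{eq:codeg}. Since $\psi\in\mathcal V^{\otimes s}$, the left side of \eqref{eq:star} equals $\ip\psi\Theta$, where $\Theta=\E_w1_W(w)(\Pi L_w)^{\otimes s}$. Now $\norm\Theta_2^2=\E h^{\circ s}$, so \eqref{eq:star} is the Cauchy--Schwarz inequality.
\end{proof}

Note that $h\succeq0$, so $\norm h_\infty$ is attained on the diagonal.

\section{Beating the Moore bound: Proof of Theorem \ref{thm:one}}\label{sec:one}

Let $\kappa=\max\{1,K/r\}$. We will show that $r\lesssim1$ and $K=\Omega(r)$. Together these give $K=\Omega(r^{1+c})$ for an absolute $c>0$, and the theorem then follows from \eqref{eq:edges}.

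We may assume that $K\le r^2$. Since $n\ge r^{21}$, we have $d\ge r^9$ and
\begin{equation}\label{eq:rd}
r/d\lesssim r^{-9}.
\end{equation}
The largest eigenvalue of $P$ is at least $\E P\ge1/2$. Hence $4K\ge\tr P^4\ge1/16$, so we may also assume that $r$ is large.

Claim~\ref{cl:walks} now gives $\tr P^5\le1/160$. Summing over the negative eigenvalues of $P$, we obtain
\begin{equation}\label{eq:neg}
\frac1{40}\le\sum_{\lambda<0}\abs\lambda^5\le\frac{4K}{r-1}.
\end{equation}
Thus $K=\Omega(r)$, which is the Moore bound. It also follows that
\begin{equation}\label{eq:six}
\tr P^6\le\sum_\lambda\abs\lambda^5=\tr P^5+2\sum_{\lambda<0}\abs\lambda^5\lesssim1.
\end{equation}
Put $\eta=1/(320K)$ and $g=P\Pi_\eta P$. The eigenvalues with $\abs\lambda<\eta$ contribute at most $1/80$ to \eqref{eq:neg}. Using this and \eqref{eq:trunc}, we get
\begin{equation}\label{eq:g}
\frac{r-1}{80}\le\norm g_2^2\le4K,\qquad\norm g_\infty\lesssim r^3,\qquad\rank g\lesssim r^5.
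\end{equation}
We estimate the norm of $\psi(x,y,z)=g(x,y)g(y,z)g(z,x)$ in two ways.

\begin{claim}\label{cl:upper}
We have $\norm\psi_2^2\lesssim r^{15/4}$.
\end{claim}

\begin{proof}
Apply \eqref{eq:moment} with $h=g$ and $s=4$. By \eqref{eq:rd} and \eqref{eq:g},
$$\norm g_4^4\lesssim r\norm g_3^3+1\le r\norm g_2\norm g_4^2+1,$$
and hence $\norm g_4^4\lesssim r^3$.

The Schur product theorem gives $0\preceq g\circ g\preceq P^2\circ g$. So, using the AM--GM inequality on the three factors $g$ in the last step,
$$\norm\psi_2^2=\tr\big((g\circ g)^3\big)\le\tr\big((P^2\circ g)^3\big)\le\E_{x,y}P^2(x,y)P^4(x,y)\abs{g(x,y)}^3.$$
The pairs with $\abs g\le r^{5/4}$ contribute at most $r^{15/4}\tr P^6\lesssim r^{15/4}$, by \eqref{eq:six}. By Claim~\ref{cl:walks}, the other pairs contribute at most
$$4K\Big(2Kr^{-5/4}\norm g_4^4+\frac rd\norm g_\infty^3\Big)\lesssim r^{15/4}.\qedhere$$
\end{proof}

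\begin{claim}\label{cl:lower}
We have $\norm\psi_2^2\gtrsim r^4$.
\end{claim}

\begin{proof}
Let $a(w)=\ip{P_w}{gP_w}=(P^4\Pi_\eta)(w,w)$. Then $0\le a(w)\le4K$ and $\E a=\norm g_2^2$. By \eqref{eq:g}, the set $W_0=\{w:a(w)\ge r/200\}$ has measure $\gtrsim1$.

The kernel $\sqrt{P_w(x)}\,g(x,y)\sqrt{P_w(y)}$ is positive semidefinite. Testing it on $\sqrt{P_w}$, which has norm at most $1$, shows that its largest eigenvalue is at least $a(w)$. The trace of its cube is $\ip\psi{P_w^{\otimes3}}$, so $\ip\psi{P_w^{\otimes3}}\ge a(w)^3$.

Let $\mathcal V$ be spanned by the products of two functions in the range of $g$, and let $\Pi$ be the projection onto $\mathcal V$. Then $\dim\mathcal V\lesssim r^{10}$, so
$$\tr(P\Pi P)\le\norm\Pi_2\norm{P^2}_2\lesssim r^{11/2}.$$
By Markov's inequality there is a set $W\subseteq W_0$ of measure $\gtrsim1$ on which $(P\Pi P)(w,w)\lesssim r^{11/2}$. Apply Claim~\ref{cl:star} with $L=P$ and $s=3$. Since $\norm h_2^2\le\tr P^4\le4K$, inequalities \eqref{eq:moment} and \eqref{eq:rd} give $\E h^{\circ3}\lesssim r^2+r^{-9}r^{11}\lesssim r^2$. Now \eqref{eq:star} gives $r^3\lesssim r\norm\psi_2$.
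\end{proof}

Claims~\ref{cl:upper} and~\ref{cl:lower} imply $r^{1/4}\lesssim1$, which proves Theorem~\ref{thm:one}.

\section{Arbitrary powers of the uniformity, and applications}\label{sec:two}

\subsection{An increment argument: Proof of Theorem \ref{thm:two}}

Let $a=2A+2$, and let $r$ be larger than a suitable absolute constant. By \eqref{eq:edges} it is enough to show that $K>r^{a-2}$, so suppose that $K\le r^{a-2}$. Call an integer $b$ \emph{valid} if
$$b\ge a\qquad\text{and}\qquad\log_rd\ge2\cdot10^6b^3.$$
Since $d^2\ge n/r^a$, all integers from $a$ to $a(2000a)^{8a+8}$ are valid when the constant $C$ in the theorem is large enough.

Given $b\ge a$, put $B=r^b$ and $\eta=B^{-9}$, and note that $B\ge r^2K$. Let
$$u_x=1_X(x)\,\Pi_\eta P_x,\qquad g_b(x,y)=\ip{u_x}{u_y}.$$
By \eqref{eq:trunc}, we have $\norm{g_b}_\infty\le B^{19}$ and $\rank g_b\le B^{37}$. Define $\Phi(b)\ge0$ by
$$\Phi(b)^2=\max\big\{\ip{\nu}{g_b^{\circ2}\nu}\ :\ \nu\colon V\to[0,B],\ \E\nu=1\big\}.$$
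We will show that $\Phi$ is bounded, and yet grows by a power of $r$ whenever $b$ is multiplied by $2000a$.

Fix a valid $b$, write $g=g_b$, and let $\nu$ attain the maximum. As $g^{\circ2}$ is nonnegative and vanishes outside $X^2$, we may take $\nu$ to be supported on $X$. The Schur product theorem gives
\begin{equation}\label{eq:phi}
\Phi(b)^2\le\ip{\nu}{(P^2\circ g)\nu}.
\end{equation}

\begin{claim}\label{cl:range}
We have $1/2\le\Phi(b)\le r^a$.
\end{claim}

\begin{proof}
Since $\E P\nu=1$, the Cauchy--Schwarz inequality gives
$$\Phi(b)\ge\ip\nu{g\nu}=\norm{\Pi_\eta P\nu}_2^2\ge1-\eta^2B\ge1/2.$$
Off the diagonal we have $P^2\le rK$, and the diagonal contributes at most $B^{20}/d\le1$ to \eqref{eq:phi}. Therefore $\Phi(b)^2\le rK\Phi(b)+1$, and so $\Phi(b)\le rK+1\le r^a$.
\end{proof}

Let $\rho=P\nu$ and $\gamma=B^{-2}$. Then $0\le\rho\le B$ and $\norm\rho_2\ge\E\rho=1$. Define
$$L(y,x)=\frac{P(y,x)\nu(x)}{\rho(y)+\gamma},\qquad z_y=\E_xL(y,x)u_x.$$
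Thus $z_y$ is essentially the $\nu$-weighted average of $u_x$ over the neighbors of $y$. We have $0\le L\le B^3P$. The rows of $L$ have mean at most $1$, so $\norm{z_y}_2^2\le B^{19}$. Put
$$M=r^{1/4}\Phi(b),\qquad W_0=\{y:\norm{z_y}_2^2>M\}.$$
The next claim is where the absence of pentagons is used.

\begin{claim}\label{cl:many}
The set $W_0$ has measure at least $B^{-23}$.
\end{claim}

\begin{proof}
Suppose not. Choose a random vertex $x$ with density $\nu$ and a uniformly random hyperedge $e$ containing $x$, and let
$$Z=\frac1{r-1}\sum_{y\in e\setminus\{x\}}z_y.$$
A uniformly random vertex of $e\setminus\{x\}$ has density $\rho$. Hence $\E Z=\E_y\rho(y)z_y=\Pi_\eta P(\nu\sigma)$, where $\sigma=P\big(\rho/(\rho+\gamma)\big)$. The function $\nu(1-\sigma)$ takes values in $[0,B]$ and has mean $\E[\gamma\rho/(\rho+\gamma)]\le\gamma$. It follows that
$$\norm{\E Z-\rho}_2\le\sqrt{B\gamma}+\eta\sqrt B\le1/2,$$
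and so $\E\norm Z_2^2\ge\norm\rho_2^2/4$.

On the other hand, expanding the square gives
$$\E\norm Z_2^2=\frac1{r-1}\,\E_y\rho(y)\norm{z_y}_2^2+\ip{Q}{LP\Pi_\eta PL^T}.$$
Here $Q(y,y')=\frac n{t(r-1)^2}\sum_{x\in e\setminus\{y,y'\}}\nu(x)$ if $y\ne y'$ lie in a hyperedge $e$, and $Q(y,y')=0$ otherwise. In particular $0\le Q\le BP$. The first term is at most $M/(r-1)+1/B$, by our assumption on $W_0$. For the second term, let $D=P^2-P\Pi_\eta P$, so that $\norm D_{S_4}\le\eta\norm P_{S_4}$. By H\"older's inequality and Claim~\ref{cl:walks}, the second term is at most
$$\ip Q{LP^2L^T}+\norm Q_{S_4}\norm L_{S_4}^2\norm D_{S_4}\le B^7\tr P^5+4KB^7\eta\le2/B.$$
Comparing the two estimates for $\E\norm Z_2^2$, we obtain $\norm\rho_2^2\le10M/r$.

The right side of \eqref{eq:phi} equals $\E_y(\rho(y)+\gamma)^2\norm{z_y}_2^2$. Using the assumption on $W_0$ again,
$$\Phi(b)^2\le4M\norm\rho_2^2+1/B\le40r^{-1/2}\Phi(b)^2+1/B.$$
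For large $r$ this contradicts $\Phi(b)\ge1/2$.
\end{proof}

Let $T=144b$, so that $d\ge B^{80T^2}$. Put $M_1=r^{3/16}\Phi(b)$, which is at least $2$, and
$$\psi(x_1,\dots,x_T,y_1,\dots,y_T)=\prod_{i,j\le T}g(x_i,y_j).$$

\begin{claim}\label{cl:grid}
We have $\norm\psi_2\ge M_1^{T^2}$.
\end{claim}

\begin{proof}
Since $T$ is even, two applications of Jensen's inequality give $\ip\psi{\pi^{\otimes2T}}\ge\ip\pi{g\pi}^{T^2}$ for every $\pi\ge0$ of mean $1$. By scaling, this also holds when the mean is less than $1$. So $\ip\psi{L_w^{\otimes2T}}\ge M^{T^2}$ for every $w\in W_0$.

Let $\mathcal V$ be spanned by the products of $T$ functions in the range of $g$, and let $\Pi$ be the projection onto $\mathcal V$. Then $\dim\mathcal V\le B^{37T}$. As $L$ has operator norm at most $B^3$, we have $\tr(L\Pi L^T)\le B^{37T+6}$. By Claim~\ref{cl:many} and Markov's inequality, there is a set $W\subseteq W_0$ of measure at least $B^{-24}$ on which $(L\Pi L^T)(w,w)\le B^{38T}$.

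Apply Claim~\ref{cl:star} with $s=2T$ and $\Lambda=B^3$. Inequality \eqref{eq:moment} gives $\norm h_{2T}^{2T}\le B^7\norm h_{2T}^{2T-1}+1$, so $\norm h_{2T}\le B^8$. Then \eqref{eq:star} gives $B^{-24}M^{T^2}\le B^{8T}\norm\psi_2$. The claim follows because $B^{8T+24}\le B^{9T}=r^{T^2/16}$.
\end{proof}

We use the following form of sifting \cite{KLM}.

\begin{claim}\label{cl:sift}
Let $F\colon V^2\to[0,1]$ and $\delta>0$ satisfy $\E\prod_{i,j\le T}F(x_i,y_j)\ge\delta^{T^2}$. Then there are $f,f'\colon V\to[0,1]$ with
$$\ip f{Ff'}\ge\tfrac12\delta\,\E f\,\E f'+\tfrac12\delta^{2T}.$$
\end{claim}

\begin{proof}
Note that $\delta\le1$. For $S\subseteq[T]^2$ let $\tau(S)=\E\prod_{(i,j)\in S}F(x_i,y_j)$. By the hypothesis, the maximum of $\tau(S)\delta^{-\abs S}$ is attained at a nonempty $S$. Fix $(i,j)\in S$, and let $S_0$ consist of the pairs in $S$ that involve neither $x_i$ nor $y_j$. By maximality,
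$$\tau(S)\ge\tfrac12\delta\,\tau(S\setminus\{(i,j)\})+\tfrac12\delta^{2T}\tau(S_0).$$
Once all variables other than $x_i,y_j$ are fixed, the product over $S$ has the form $\omega f(x_i)F(x_i,y_j)f'(y_j)$, where $\omega$ is the product over $S_0$. Thus the displayed inequality is the average of the desired one with weight $\omega$. Since $\E\omega\ge\tau(S)>0$, some choice of the other variables works.
\end{proof}

\begin{claim}\label{cl:inc}
We have $\Phi(2000ab)\ge r^{1/8}\Phi(b)$.
\end{claim}

\begin{proof}
Inequality \eqref{eq:moment} with $h=g$ and $s=4T^2$ gives $\norm g_{4T^2}\le2K+1\le r^a$. Hence $\norm\psi_4\le r^{aT^2}$ by H\"older's inequality. Also, the probability that $\abs{g(x_i,y_j)}>r^{3a}$ for some $i,j$ is at most $T^2r^{-8aT^2}$. By the Cauchy--Schwarz inequality, this event contributes at most $1$ to $\norm\psi_2^2$. So by Claim~\ref{cl:grid} we may apply Claim~\ref{cl:sift} with
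$$F=\min\{r^{-6a}g^{\circ2},1\},\qquad\delta=\tfrac12r^{-6a}M_1^2\ge r^{-6a}.$$
The resulting functions have means at least $\delta^{2T}/2\ge r^{-2000ab}$. Dividing them by their means gives functions $\nu_1,\nu_2\le r^{2000ab}$ of mean $1$ with $\ip{\nu_1}{g^{\circ2}\nu_2}\ge M_1^2/4$. Since $g^{\circ2}\succeq0$, one of them satisfies $\ip{\nu_i}{g^{\circ2}\nu_i}\ge M_1^2/4$.

Finally, for $b'\ge b$ we have $0\preceq g_b\preceq g_{b'}$, and therefore $g_b^{\circ2}\preceq g_{b'}^{\circ2}$. Hence $\Phi(2000ab)\ge M_1/2\ge r^{1/8}\Phi(b)$.
\end{proof}

Starting at $b=a$ and applying Claim~\ref{cl:inc} $8a+8$ times, we reach a valid $b$ with $\Phi(b)\ge r^{a+1}/2$. This contradicts Claim~\ref{cl:range} and proves Theorem~\ref{thm:two}.

\subsection{Bipartite graphs and codes: Proofs of Corollaries \ref{cor:bip} and \ref{cor:code}}

For Corollary~\ref{cor:bip}, take $c$ from Theorem~\ref{thm:one} and let $r=\lfloor n^{(3-2\theta)/(5+2c)}\rfloor\le n^{1/21}$. Cut the neighborhood of each vertex in the part of size $m$ into $r$-sets and a remainder of size less than $r$. The $r$-sets form a hypergraph of girth at least six. So the graph has at most $rm+Cn^{3/2}r^{-3/2-c}=O(rm)$ edges. This is smaller than $(mn)^{3/5}=\Theta(mn^{(3-2\theta)/5})$ by a power of $n$.

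For Corollary~\ref{cor:code}, let $v_1,\dots,v_N\in\mathbb F_q^k$ be the columns of a parity-check matrix, so any five of them are linearly independent. The affine lines with these directions form a linear $q$-uniform hypergraph with $q^k$ vertices and $Nq^{k-1}$ hyperedges. In a Berge cycle of length at most five, consecutive lines have different directions, and by independence no direction occurs exactly once. This is impossible for lengths three and five. The difference of two non-adjacent points is a combination of two columns in at most one way, so they have at most two common neighbors. Thus the hypergraph is admissible, and the bounds of Theorems~\ref{thm:one} and~\ref{thm:two} give the corollary.

\section{Triple systems in pseudorandom graphs: Proof of Theorem \ref{thm:three}}\label{sec:three}

Let $\kappa=n^{c\delta}$ and $\varepsilon=n^{-\delta/4}$, and suppose that $\abs{E(H)}>n^{3/2}/\kappa$. As $c$ is small, every error term below that is $\lesssim\varepsilon^{1/4}$ is negligible beside a quantity that is $\gtrsim1$.

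Repeatedly delete the hyperedges at any vertex of degree less than $\sqrt n/(2\kappa)$. At least half of the hyperedges remain. Counting the vertices at distance two from a given vertex then shows that all degrees are $\lesssim\sqrt n$.

In this section we put $P(x,y)=\sqrt n$ for adjacent $x,y$, and $P(x,y)=0$ otherwise. The rows of $P$ have mean $\lesssim1$, we have $\E P\gtrsim1$, and $P^2\le1$ off the diagonal. The walk counts in the proof of Claim~\ref{cl:walks} use only the maximum degree, and they give
$$\tr P^4\lesssim1,\qquad\tr P^5\lesssim n^{-1/2}.$$

Let $\norm F_\square$ be the maximum of $\ip F{a\otimes b}$ over $a,b\colon V\to[-1,1]$. Let $\norm\cdot_*$ be the dual norm, whose unit ball is the convex hull of these kernels $a\otimes b$. The following facts are immediate:
$$\norm F_\infty\le\norm F_*,\qquad\norm{F\circ G}_*\le\norm F_*\norm G_*,\qquad\norm{F\circ G}_\square\le\norm F_\square\norm G_*.$$
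Fixing two adjacent vertices of a $4$-cycle shows that $\norm F_{S_4}^4\le\norm F_\infty^3\norm F_\square$. By Grothendieck's inequality, $\norm F_*\le2$ whenever $F(x,y)=\ip{a_x}{b_y}$ for vectors $a_x,b_y$ of norm at most $1$. After rescaling $R$, the hypothesis of the theorem becomes
\begin{equation}\label{eq:host}
P\le\kappa+R,\qquad\norm R_\square\le\varepsilon^4.
\end{equation}

The next claim is a dense model statement. The separation argument follows \cite{Gowers,RTTV}, and models bounded in $L^2$ were used for Sidon sets in \cite{Pren}.

\begin{claim}\label{cl:model}
If $\abs L,\abs{L'}\le P$, then there is a kernel $G$ with $\norm G_*\lesssim1$ and $\norm{LL'-G}_\square\lesssim\varepsilon$.
\end{claim}

\begin{proof}
Let $\Delta\lesssim1$ be the largest row mean of $P$. Given $F$ with $\norm F_*\le1$, put $e(w)=\E_xR(w,x)F(w,x)^2$. Then $\E\abs e\le\varepsilon^4$. By the Cauchy--Schwarz inequality in each row and \eqref{eq:host},
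$$\ip LF\le\E_w\sqrt{\Delta\big(\kappa\norm{F_w}_2^2+\abs{e(w)}\big)}\le\sqrt{\Delta\kappa}\;\E_w\norm{F_w}_2+\sqrt\Delta\,\varepsilon^2.$$
The first term on the right is the maximum of $\ip UF$ over the kernels $U$ whose rows all have norm at most $\sqrt{\Delta\kappa}$. By the minimax theorem, some such $U$ satisfies $\norm{L-U}_\square\lesssim\varepsilon^2$. In the same way, there is a $U'$ whose columns have norm $\lesssim1$ with $\norm{L'-U'}_\square\lesssim\varepsilon^2$.

Replace by zero each column $x$ of $U$ with $\E_w\abs{U(w,x)}>1/\varepsilon$. As $\norm U_2\lesssim1$, we still have $\norm{L-U}_\square\lesssim\varepsilon$. For $a,b\colon V\to[-1,1]$ we now have $\abs{L'b}\le\Delta$ and $\abs{U^Ta}\le1/\varepsilon$, so
$$\ip a{(LL'-UU')b}=\ip a{(L-U)L'b}+\ip{U^Ta}{(L'-U')b}\lesssim\varepsilon.$$
Take $G=UU'$ and apply Grothendieck's inequality.
\end{proof}

For adjacent $x,z$, let $y(x,z)$ be the third vertex of their hyperedge. Let $f=P^2$, and let $g$ be the kernel given for it by Claim~\ref{cl:model}. Define
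$$f'(w,z)=\E_xP(w,x)P(x,z)\,g(w,y(x,z)).$$
Then $\abs{f'}\lesssim f$. Write $g$ as a combination of kernels $a\otimes b$, and apply Claim~\ref{cl:model} to each term with $L(w,x)=a(w)P(w,x)$ and $L'(x,z)=P(x,z)b(y(x,z))$. This gives a kernel $g'$ with $\norm{g'}_*\lesssim1$ and $\norm{f'-g'}_\square\lesssim\varepsilon$.

Since $z\mapsto y(x,z)$ permutes the neighbors of $x$, we have $\E f'=\ip fg$. Writing $\approx$ for equality up to an error $\lesssim\varepsilon$, we get
$$\E f'\approx\norm g_2^2\ge(\E g)^2\approx(\E f)^2\ge(\E P)^4\gtrsim1,$$
and consequently
\begin{equation}\label{eq:big}
\ip{f'}{g'}\approx\norm{g'}_2^2\ge(\E g')^2\approx(\E f')^2\gtrsim1.
\end{equation}

We now show that this inner product is small. Let $\mathcal T(F,F')=\E_{w,y,z}F(w,y)P(y,z)F'(w,z)$. This form is symmetric, and H\"older's inequality gives $\abs{\mathcal T(F,F')}\lesssim\norm F_{S_4}\norm{F'}_2$. Let $f_0,f_0'$ be $f,f'$ with their diagonals set to zero. These kernels are pointwise $\lesssim1$ in absolute value, and they are still within $\lesssim\varepsilon$ of $g,g'$ in the norm $\norm\cdot_\square$. So $(f_0-g)\circ g$ and $(f_0'-g')\circ g'$ have $S_4$-norm $\lesssim\varepsilon^{1/4}$. Moreover,
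$$\abs{\mathcal T(f_0\circ g,f_0'\circ g')}\lesssim\mathcal T(f,f)=\tr P^5\lesssim n^{-1/2}.$$
It follows that $\mathcal T(g\circ g,g'\circ g')\lesssim\varepsilon^{1/4}$.

Finally, let
$$\Psi(w,x)=\E_zP(x,z)\,g(w,y(x,z))^2\,g'(w,z)^2.$$
Then $\Psi\ge0$, and expanding $g$ and $g'$ into kernels $a\otimes b$ shows that $\norm\Psi_*\lesssim1$. The map $(x,z)\mapsto(y(x,z),z)$ permutes the ordered pairs of adjacent vertices, so $\E\Psi=\mathcal T(g\circ g,g'\circ g')$. By the Cauchy--Schwarz inequality and \eqref{eq:host},
$$\ip{f'}{g'}^2\le\E f\cdot\ip P\Psi\lesssim\E\Psi+\varepsilon^4\lesssim\varepsilon^{1/4}.$$
This contradicts \eqref{eq:big} and proves Theorem~\ref{thm:three}.

\end{document}
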